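\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Quantifier alternation and logical depth of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\tpl}[1]{\boldsymbol{#1}}
\newcommand{\Dfin}{D^{\mathrm{fin}}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Min}{Min}
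\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Root}{Root}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\maketitle

\begin{abstract}
The logical depth $D(G)$ of a finite graph $G$ is the least quantifier rank of a first-order sentence that defines $G$ up to isomorphism.
Its variant $D_a(G)$ admits only sentences with at most $a$ quantifier alternations.
Pikhurko, Spencer, and Verbitsky proved that no recursive function of $D_3$ bounds $D_0$, and asked whether $D$ and $D_a$ are recursively linked for a fixed $a$.
We show that they never are: for every $a$, no recursive function of $D_{a+1}$ bounds $D_a$.
The gap persists when $a$ grows, even if $a$ is within an absolute constant of $D(G)$.
We also answer their question whether the logical depth can decrease if $G$ is to be distinguished only from finite graphs.
It can, and the gap again exceeds every recursive function.
\end{abstract}

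\tableofcontents

\section{Introduction}\label{sec:introduction}

Every finite graph $G$ is defined up to isomorphism by a first-order sentence.
The least quantifier rank of such a sentence is the \emph{logical depth} $D(G)$.
This parameter was studied in the worst case \cite{pvv}, for random graphs \cite{kpsv}, and in the best case \cite{psv}\cite{psv_no_alternation}.
See \cite{survey} for a survey, including the connection to isomorphism testing.

A recurring theme is the role of quantifier alternation.
Let $D_a(G)$ be the least quantifier rank of a defining sentence with at most $a$ alternations.
Then $D_0(G) \geq D_1(G) \geq \dots \geq D(G)$, and for almost all graphs these numbers are within a constant factor of each other \cite{kpsv}.
In contrast, Pikhurko, Spencer, and Verbitsky \cite{psv} found a superrecursive gap between $D_0$ and $D_3$.
Their proof shows that the order of a graph is recursively bounded in terms of $D_0$, but not in terms of $D_3$.
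Hence, it gives no lower bound on $D_a$ for $a \geq 3$ and leaves open the possibility that a few alternations always suffice.

The goal of this paper is to settle two questions from \cite[Section~11]{psv}.
Is $D_a$ recursively linked to $D$ for a fixed $a$?
And can $D(G)$ decrease if the sentence has to be false only on the \emph{finite} graphs non-isomorphic to $G$?

We answer the first question in the negative for every $a$.
In fact, a single additional alternation already creates a superrecursive gap (Corollary~\ref{cor:every_level}).
Moreover, there is an absolute constant $C$ such that no recursive function of $a$ bounds $D_a$ on the graphs with $D(G) \leq a + C$ (Corollary~\ref{cor:additive}).
This is optimal up to the value of $C$.
To our knowledge, no superrecursive gap between $D$ and $D_a$ was known for any $a \geq 1$.
The answer to the second question is positive, again with a superrecursive gap (Theorem~\ref{thm:finite_adversaries}).

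Separations of the alternation levels are known for distinguishing a given \emph{pair} of graphs.
They go back to Chandra and Harel \cite{chandra_harel} and Sipser \cite{sipser}, and quantitative versions were obtained by Berkholz, Krebs, and Verbitsky \cite{bkv}.
The classical examples are trees with many isomorphic branches, and such trees are expensive to define whatever the number of alternations.
Our lower bound uses the same alternating trees.
The new ingredient is a way to prescribe their huge degrees by a short sentence while keeping the symmetry on which the lower bound depends.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes the notation and recalls the facts about games and locality that we need.
In Section~\ref{sec:tools}, we encode relational structures by graphs and computations by relational structures.
The results on alternation are proved in Section~\ref{sec:alternation}, and Section~\ref{sec:finite} deals with definability among finite graphs.
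We close with open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n] = \{1, \dots, n\}$ and $\Z_n = \{0, \dots, n-1\}$.
Recursive functions are total.

Languages are finite and relational, with equality.
Structures are denoted by $\str{A}, \str{B}$, etc., and $V(\str{A})$ is the set of vertices of $\str{A}$.
Tuples are denoted by $\tpl{a}, \tpl{b}$, etc., and may contain repeated entries.
Graphs are simple and undirected, and a sentence in the language of graphs is evaluated only on graphs.
Structures and graphs are non-empty and may be infinite.

Formulas are in negation normal form.
Implications and negations of compound formulas are abbreviations for their negation normal forms.
The \emph{length} of a formula is the number of its symbols and the \emph{rank} is the maximum length of a sequence of nested quantifiers.
The \emph{alternation number} is the maximum number of changes between $\exists$ and $\forall$ in such a sequence.

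A formula is in $\Sigma_m$ if each sequence of nested quantifiers splits into $m$ possibly empty blocks that are alternately existential and universal, the first being existential.
The class $\Pi_m$ is defined dually.
Thus, a formula in $\Pi_{a+2}$ has alternation number at most $a+1$, while every formula with alternation number at most $a$ is in $\Sigma_{a+2}$.

\subsection{Logical depth}\label{ssec:logical_depth}

A sentence \emph{defines} a finite structure if that structure is its only model up to isomorphism.

\begin{definition}[Logical depth and length]
    Let $G$ be a finite graph.
    The least rank of a sentence defining $G$ is denoted by $D(G)$.
    We write $D_a(G)$ and $L_a(G)$ for the least rank and the least length, respectively, of a defining sentence with alternation number at most $a$.
    Finally, $\Dfin(G)$ is the least rank of a sentence whose only finite model, up to isomorphism, is $G$.
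\end{definition}

Clearly, $\Dfin(G) \leq D(G) \leq D_a(G) \leq L_a(G)$.
Our lower bounds concern the total number of quantifiers in a sentence.
The following standard observation converts them to bounds on the rank.

\begin{lemma}\label{lem:normal_form}
    There is a recursive function $b$ such that every sentence about graphs of rank at most $K$ is equivalent to a sentence with at most $b(K)$ quantifiers and no larger alternation number.
\end{lemma}
\begin{proof}
    Rename the variables so that a quantifier in the scope of $i-1$ other quantifiers binds $x_i$.
    Working from the inside, rewrite the scope of each quantifier, and finally the whole sentence, as a disjunction of conjunctions whose members are literals or start with a quantifier.
    Remove repeated conjuncts and disjuncts, disregarding their order.
    These steps create no new sequence of nested quantifiers.
    If there are $M$ possible conjuncts at some depth, there are at most $2^{2^M}$ possible scopes at that depth, each with at most $M2^M$ occurrences of conjuncts.
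    Iterating this estimate over the $K+1$ depths gives a recursive bound.
\end{proof}

\subsection{Ehrenfeucht-Fra\"{i}ss\'{e} games}\label{ssec:games}

We use the version of the Ehrenfeucht-Fra\"{i}ss\'{e} game in which a round corresponds to a block of quantifiers.
Spoiler picks a tuple of at most $k$ vertices, from $\str{A}$ in odd rounds and from $\str{B}$ in even rounds.
Having seen the whole tuple, Duplicator answers by a tuple of the same length in the other structure.
The next definition says that Duplicator can maintain a partial isomorphism for $m$ rounds.

\begin{definition}[Block game]\label{def:block_game}
    Let $\tpl{a}$ and $\tpl{b}$ be tuples of equal length from $\str{A}$ and $\str{B}$.
    We write $(\str{A}, \tpl{a}) \leq_0^k (\str{B}, \tpl{b})$ if $\tpl{a} \mapsto \tpl{b}$ is a partial isomorphism.
    We write $(\str{A}, \tpl{a}) \leq_{m+1}^k (\str{B}, \tpl{b})$ if for every tuple $\tpl{c}$ of length at most $k$ from $\str{A}$ there is a tuple $\tpl{d}$ of the same length from $\str{B}$ with
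    \[
        (\str{B}, \tpl{b}\tpl{d}) \leq_m^k (\str{A}, \tpl{a}\tpl{c})
        .
    \]
    Empty tuples are omitted from the notation.
\end{definition}

Taking empty tuples for $\tpl{c}$ shows that $\leq_m^k$ implies $\leq_0^k$.

\begin{lemma}\label{lem:game}
    If $\str{A} \leq_m^k \str{B}$, then every $\Sigma_m$-sentence with at most $k$ quantifiers that holds in $\str{A}$ holds in $\str{B}$.
\end{lemma}
\begin{proof}
    The sentence has a prenex form with $m$ blocks of at most $k$ quantifiers, the first block being existential.
    We prove the claim for such formulas, allowing free variables, by induction on $m$.
    The case $m = 0$ is clear.
    Let $(\str{A}, \tpl{a}) \leq_{m+1}^k (\str{B}, \tpl{b})$ and $\str{A} \models \exists \tpl{y}\, \psi(\tpl{a}, \tpl{y})$, where $\exists \tpl{y}$ is the first block.
    Take a witness $\tpl{c}$ and Duplicator's answer $\tpl{d}$.
    If $\str{B} \models \neg\psi(\tpl{b}, \tpl{d})$, the induction hypothesis gives $\str{A} \models \neg\psi(\tpl{a}, \tpl{c})$, a contradiction.
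\end{proof}

We write $\str{A} \equiv_K \str{B}$ if the two structures satisfy the same sentences of rank at most $K$.
In that case, Duplicator wins the usual game with $K$ single-vertex moves \cite{ehrenfeucht}.
She can then answer each block one vertex at a time, so
\begin{equation}\label{eq:equivalence_to_blocks}
    \str{A} \equiv_{km} \str{B} \implies \str{A} \leq_m^k \str{B}
    .
\end{equation}

\subsection{Locality}\label{ssec:locality}

Distances in a structure are measured in its Gaifman graph, where two vertices are adjacent if they occur in a common tuple of some relation.
The \emph{$r$-ball} of a vertex $x$ is the substructure induced by the vertices at distance at most $r$ from $x$, rooted at $x$.
A \emph{basic local sentence} of radius $r$ with $q$ points states that there are $q$ vertices, pairwise at distance more than $2r$, whose $r$-balls all satisfy one given first-order formula.

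\begin{fact}[Gaifman \cite{gaifman}]\label{fact:gaifman}
    Every sentence of rank at most $K$ is equivalent, on all structures, to a boolean combination of basic local sentences of radius at most $7^K$ with at most $K$ points.
\end{fact}

\section{Two encodings}\label{sec:tools}

Our examples are easier to describe in a richer language.
In the first part of this section, we show how to turn them into graphs without changing the number of alternations.
In the second part, we define a very long linear order by a short $\Pi_2$-sentence.

\subsection{Encoding structures by graphs}\label{ssec:encoding}

Fix a non-empty language $\mathcal{L}$ whose symbols have arity $1$, $2$, or $3$.
We use a gadget construction with rigid gadgets, see \cite{hell_nesetril} for this classical method.
We attach a gadget both to the tuples in a relation and to the tuples outside it.
As a result, every relation has an existential as well as a universal definition in the graph.

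Let $J = 2|\mathcal{L}|$.
For $j \in [J]$, take three paths of lengths $1$, $j+1$, and $2J+2-j$ with a common endpoint, and call their other endpoints $v_1$, $v_2$, and $v_3$.
The graph $F_j$ arises from this tree by adding a vertex adjacent to all the others.
Each $F_j$ is connected, has $2J+6$ vertices, and every vertex lies in a triangle.
The added vertex is the only dominating one.
The lengths of the three paths are distinct and determine $j$.
Therefore, the graphs $F_j$ are pairwise non-isomorphic and have no non-trivial automorphism.
From now on, we identify $[J]$ with the set of pairs $(R, +)$ and $(R, -)$ for $R \in \mathcal{L}$.

\begin{definition}[Graph of a structure]\label{def:encoding}
    Let $\str{A}$ be an $\mathcal{L}$-structure.
    The graph $\str{A}^\bullet$ contains $V(\str{A})$ as an independent set.
    For every $R \in \mathcal{L}$ and every $\tpl{e} \in V(\str{A})^{\ar(R)}$, we add a new copy of $F_{(R,+)}$ if $\tpl{e} \in R^\str{A}$, and of $F_{(R,-)}$ otherwise.
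    We join the vertex $v_i$ of this copy to $e_i$ for each $i \in [\ar(R)]$.
\end{definition}

The vertices of $\str{A}$ are called \emph{internal}.
Any other vertex of $\str{A}^\bullet$ is given by a triple $(R, \tpl{e}, g)$, where $g$ is a vertex of the corresponding gadget.
If $\str{A}$ is finite, the order of $\str{A}^\bullet$ depends only on $|V(\str{A})|$ and is $O(|V(\str{A})|^3)$.

\begin{theorem}\label{thm:encoding}
    There is a constant $c$, depending only on $\mathcal{L}$, such that the following holds.
    \begin{enumerate}[label=(\roman*)]
        \item If $\str{A}^\bullet \cong \str{B}^\bullet$, then $\str{A} \cong \str{B}$.
        \item If $\str{A} \leq_m^{3k} \str{B}$, then $\str{A}^\bullet \leq_m^k \str{B}^\bullet$.
        \item For every $\mathcal{L}$-sentence $\phi$ there is a sentence $\phi^\bullet$ whose models are, up to isomorphism, exactly the graphs $\str{A}^\bullet$ with $\str{A} \models \phi$.
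        Passing to $\phi^\bullet$ adds at most $c$ to the rank and to the number of variables, and multiplies the length by at most $c$.
        If $\phi \in \Pi_m$ and $m \geq 2$, then $\phi^\bullet \in \Pi_m$.
    \end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:encoding}}

Let $X$ be a graph and $j = (R, \pm)$.
An \emph{occurrence} with the symbol $R$ is a triple $(j, \tpl{x}, \tpl{y})$ such that
\begin{itemize}
    \item $\tpl{y} = (y_g)_{g \in V(F_j)}$ and $g \mapsto y_g$ is an isomorphism of $F_j$ onto an induced subgraph of $X$,
    \item $\tpl{x}$ has length $\ar(R)$ and each $x_i$ is a neighbor of $y_{v_i}$ outside $\tpl{y}$.
\end{itemize}
For a fixed $j$, this is a quantifier-free condition.
Thus, there is an existential formula $R^\pm(\tpl{x})$ stating that $((R,\pm), \tpl{x}, \tpl{y})$ is an occurrence for some $\tpl{y}$.
There is also an existential formula $\delta(x)$ stating that $x$ is an entry of $\tpl{x}$ for some occurrence $(j, \tpl{x}, \tpl{y})$.

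\begin{lemma}\label{lem:occurrences}
    In $\str{A}^\bullet$, a triple $(j, \tpl{x}, \tpl{y})$ is an occurrence if and only if $\tpl{y}$ is a copy of $F_j$ attached to $\tpl{x}$ in Definition~\ref{def:encoding}.
    In particular, $\delta$ defines $V(\str{A})$, and $R^+$ and $R^-$ define $R^\str{A}$ and its complement in $V(\str{A})^{\ar(R)}$.
\end{lemma}
\begin{proof}
    The vertices $v_1, v_2, v_3$ are pairwise non-adjacent, so no internal vertex lies in a triangle.
    Hence, an induced copy of $F_j$ avoids the internal vertices.
    Being connected, it lies within one attached gadget, and it is the whole gadget since the orders agree.
    As the gadgets are pairwise non-isomorphic and have no non-trivial automorphism, the index $j$ and the labelling of $\tpl{y}$ are the intended ones.
    For $i \leq \ar(R)$, the vertex $y_{v_i}$ has a unique neighbor outside the gadget, which determines $\tpl{x}$.
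    The converse is clear.
\end{proof}

\begin{lemma}\label{lem:range}
    There is a $\Pi_2$-sentence $\chi$ whose models are, up to isomorphism, exactly the graphs of the form $\str{A}^\bullet$.
\end{lemma}
\begin{proof}
    Let $\chi$ state the following.
    \begin{enumerate}[label=(\alph*)]
        \item Every vertex lies in $\tpl{x}$ or $\tpl{y}$ for some occurrence $(j, \tpl{x}, \tpl{y})$.
        \item For each $R$, every tuple of $\ar(R)$ vertices satisfying $\delta$ satisfies $R^+$ or $R^-$.
        \item For any two, possibly equal, occurrences $(j, \tpl{x}, \tpl{y})$ and $(j', \tpl{x}', \tpl{y}')$, the tuples $\tpl{x}'$ and $\tpl{y}$ are disjoint, there is no edge between $\tpl{x}'$ and $\tpl{x}$, and every edge between $\tpl{x}'$ and $\tpl{y}$ is one of the edges $x_i y_{v_i}$.
        \item If the two occurrences are distinct, then $\tpl{y}$ and $\tpl{y}'$ are disjoint with no edge between them, and the occurrences have different symbols or $\tpl{x} \neq \tpl{x}'$.
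    \end{enumerate}
    Conditions (a) and (b) are $\Pi_2$, while (c) and (d) are universal.
    By Lemma~\ref{lem:occurrences}, every $\str{A}^\bullet$ satisfies $\chi$.

    Conversely, let $X \models \chi$.
    Let $\str{A}$ be the structure with the vertex set defined in $X$ by $\delta$ and the relations defined by the formulas $R^+$.
    By (b) and (d), each symbol $R$ and each $\tpl{x} \in V(\str{A})^{\ar(R)}$ have exactly one occurrence.
    By (a), (c), and (d), the tuples $\tpl{y}$ of these occurrences partition $V(X) \setminus V(\str{A})$, and the only edges of $X$ are those required by the occurrences.
    Thus, $X \cong \str{A}^\bullet$.
\end{proof}

Part (ii) of the theorem uses the transfer of Duplicator's strategy through gadget construction due to Hartman, Hons, and Ne\v{s}et\v{r}il \cite[Section~3.1]{hhn}.
We only need to observe that it respects the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
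    Part (i) follows from Lemma~\ref{lem:occurrences}.

    For (ii), Duplicator runs an auxiliary game on $\str{A}$ and $\str{B}$, where she follows a winning strategy.
    When Spoiler picks at most $k$ vertices of one of the graphs, she keeps the internal vertices and replaces each vertex $(R, \tpl{e}, g)$ by the entries of $\tpl{e}$.
    This gives a tuple of length at most $3k$ in the corresponding structure, which she uses as Spoiler's move in the auxiliary game.
    An internal vertex is answered as in that game.
    A vertex $(R, \tpl{e}, g)$ is answered by $(R, \tpl{f}, g)$, where $\tpl{f}$ is the answer to $\tpl{e}$.
    The auxiliary position is a partial isomorphism, so $\tpl{e}$ and $\tpl{f}$ carry the same gadget for $R$ and the answer is well defined.
    Equalities and adjacencies among the picked vertices depend only on the gadgets, the vertices $g$, and the equalities among the vertices of the auxiliary game.
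    Hence, they are preserved.

    For (iii), replace every $\exists x\, \psi$ in $\phi$ by $\exists x\, (\delta(x) \land \psi)$ and every $\forall x\, \psi$ by $\forall x\, (\neg\delta(x) \lor \psi)$.
    Next, consider a literal $R(\tpl{x})$ or $\neg R(\tpl{x})$.
    If the nearest quantifier above it is existential, replace it by $R^+(\tpl{x})$ or $R^-(\tpl{x})$, respectively.
    If that quantifier is universal, use $\neg R^-(\tpl{x})$ or $\neg R^+(\tpl{x})$ instead.
    By Lemma~\ref{lem:occurrences}, the resulting sentence $\phi'$ holds in $\str{A}^\bullet$ if and only if $\str{A} \models \phi$.
    The replacements extend a sequence of nested quantifiers only by boundedly many repetitions of its last quantifier, and they need a bounded number of new variables.
    Therefore, $\phi^\bullet = \chi \land \phi'$ has the required properties.
\end{proof}

\subsection{Counters}\label{ssec:counters}

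Here we use the usual description of a computation by its table, as in Trakhtenbrot's theorem \cite{trakhtenbrot} and in \cite{psv}.
We give the details because we need a $\Pi_2$-sentence in a fixed language that also excludes infinite tables.

Fix a deterministic universal Turing machine $U$ with the following properties.
On the input $1^e0x$, it simulates the $e$-th Turing machine on the binary word $x$.
It halts if and only if that machine does, and takes at least as many steps.
Moreover, $U$ takes at least $|w|$ steps on any input $w$.
It has a single tape with cells $0, 1, 2, \dots$, starts in the cell $0$, and never tries to leave the tape.

A non-empty binary word $w$ is \emph{halting} if $U$ halts on it.
We then write $n(w)$ for the number of configurations in the computation, so $n(w) > |w|$.

\begin{lemma}\label{lem:long_computations}
    For every recursive function $g$ and all sufficiently large $t$, there is a halting word $w$ with $|w| \leq t$ and $n(w) > g(t)$.
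\end{lemma}
\begin{proof}
    Choose $e$ so that the $e$-th machine, given $t$ in binary, halts after at least $g(t)$ steps.
    Take $w = 1^e0x$, where $x$ is the binary expansion of $t$.
\end{proof}

We write configurations over a finite alphabet $\Delta$.
A letter records a tape symbol and, if the head is present, the state.
The \emph{blank} letter is the empty cell without the head.
The next letter of a cell is a fixed function of the current letters of the cell and its two neighbors, where the missing neighbor of the cell $0$ is read as blank.

\begin{definition}[Counter]
    The language $\mathcal{L}_0$ has unary symbols $N, \Min, \Max$ and binary symbols $<$, $S$, and $C_s$ for $s \in \Delta$.
    Let $w$ be a halting word and $n = n(w)$.
    The \emph{counter} $\str{K}_w$ has the vertex set $N = \Z_n$, with the natural order $<$, its successor relation $S$, $\Min = \{0\}$, and $\Max = \{n-1\}$.
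    The relation $C_s(t,p)$ holds if the cell $p$ has the letter $s$ at time $t$.
\end{definition}

\begin{lemma}\label{lem:counter}
    For every halting word $w$, there is a $\Pi_2$-sentence $\kappa_w$ of rank $|w| + O(1)$ and length $O(|w|)$, with $O(1)$ variables, whose models are exactly the copies of $\str{K}_w$ extended by an arbitrary set of vertices that occur in no relation of $\mathcal{L}_0$.
\end{lemma}
\begin{proof}
    The sentence says that all relations of $\mathcal{L}_0$ involve only vertices of $N$, and that the following holds within $N$.
    \begin{enumerate}[label=(K\arabic*)]
        \item The relation $<$ is a linear order.
        The sets $\Min$ and $\Max$ are non-empty and contain only the least and the greatest element, respectively.
        If $S(x,y)$, then $y$ is the immediate successor of $x$.
        Each element outside $\Max$ has an $S$-successor.
        \item Every pair $(t,p)$ lies in exactly one relation $C_s$.
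        \item The first row starts with the first $|w|+1$ letters of the initial configuration.
        In this row, the $S$-successor of a blank cell is blank.
        \item If $S(t,t')$, then the row $t'$ arises from the row $t$ by the local rule of $U$.
        The neighbors of a cell are given by $S$, and the missing neighbors of the first and last cell are read as blank.
        \item A row $t$ contains a letter with a halting state if and only if $\Max(t)$.
    \end{enumerate}
    The first part of (K3) is an existential sentence of rank $|w|+1$ that follows $S$ and reuses three variables.
    The rest is a fixed $\Pi_2$-sentence.

    Let $n = n(w)$.
    At time $t$, the head is in one of the cells $0, \dots, t$, and all cells $p > \max\{t, |w|\}$ are blank.
    It follows that $\str{K}_w$ satisfies (K1)--(K5).

    Conversely, consider any model.
    Let $I$ be the set of elements reachable from the least one by $S$, identified with an initial segment of the non-negative integers.
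    By (K3), we have $|I| > |w|$.
    If $I$ is finite, its last element lies in $\Max$ and $I = N$.
    By induction on $t$, the model agrees with the computation on all pairs $(t,p) \in I^2$ with $t < n$.
    Here (K4) treats the right border of a finite $I$ correctly, as the cell $|I|$ is blank at all times $t < |I|$.

    If $|I| < n$, the last row contains no halting state, contrary to (K5).
    Hence $n-1 \in I$, and the row $n-1$ has a halting state in one of the cells $0, \dots, n-1$.
    By (K5), the element $n-1$ is the greatest one.
    Thus, $N$ induces a copy of $\str{K}_w$.
\end{proof}

\section{Bounded alternation}\label{sec:alternation}

In this section, we separate all the alternation levels.
We state the main theorem first and derive its consequences for logical depth.
Then we describe the construction and prove the theorem.
In the last part, we note that no such examples exist among graphs of bounded degree.

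\subsection{Separation of the levels}\label{ssec:separation}

\begin{theorem}\label{thm:main}
    There is a constant $C$ with the following property.
    Let $m \geq 2$, let $w$ be a halting word, and set $n = n(w)$.
    Then there are non-isomorphic finite graphs $G$ and $H$ of the same order, at most $Cn^{3m}$, such that
    \begin{enumerate}[label=(\roman*)]
        \item $G$ is defined by a $\Pi_m$-sentence with at most $C$ variables, of rank at most $\max\{m, |w|\} + C$ and length at most $C(m^2 + |w|)$,
        \item every $\Sigma_m$-sentence with fewer than $n/3$ quantifiers that holds in $G$ holds in $H$.
    \end{enumerate}
\end{theorem}

The proof is postponed to Section~\ref{sssec:proof_main}.
Fixing $m$, we obtain the answer to the question of Pikhurko, Spencer, and Verbitsky.

\begin{corollary}\label{cor:every_level}
    For every $a \geq 0$ and every recursive function $f$, there is a finite graph $G$ with
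    \[
        D_a(G) > f(L_{a+1}(G))
        .
    \]
    In particular, $D_a$ is not bounded by any recursive function of $D_{a+1}$ or of $D$.
\end{corollary}
\begin{proof}
    We may assume that $f$ is non-decreasing.
    Set $m = a+2$ and $K(t) = f(C(m^2+t))$.
    By Lemma~\ref{lem:long_computations}, there are $t$ and a halting word $w$ with $|w| \leq t$ and $n(w) > 3b(K(t))$.
    Take $G$ and $H$ from Theorem~\ref{thm:main}.
    By (i), we have $L_{a+1}(G) \leq C(m^2+t)$.

    Consider a sentence true in $G$ of rank at most $K(t)$ and alternation number at most $a$.
    By Lemma~\ref{lem:normal_form}, it is equivalent to a $\Sigma_m$-sentence with at most $b(K(t))$ quantifiers.
    By (ii), it holds in $H$, so it does not define $G$.
    Therefore, $D_a(G) > K(t) \geq f(L_{a+1}(G))$.
    The last claim follows from $D \leq D_{a+1} \leq L_{a+1}$.
\end{proof}

Since the constant $C$ does not depend on $m$, we can also let the number of alternations grow.

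\begin{corollary}\label{cor:additive}
    There is a constant $C'$ such that for every recursive function $f$ and all sufficiently large $a$, there is a finite graph $G$ with
    \[
        D(G) \leq a + C'
        \quad\text{and}\quad
        D_a(G) > f(a)
        .
    \]
\end{corollary}
\begin{proof}
    By Lemma~\ref{lem:long_computations}, there is a halting word $w$ with $|w| \leq a$ and $n(w) > 3b(f(a))$.
    Apply Theorem~\ref{thm:main} with $m = a+2$.
    Part (i) gives $D(G) \leq a + 2 + C$, and part (ii) gives $D_a(G) > f(a)$ as above.
\end{proof}

A sentence of rank $a+1$ has at most $a$ alternations, so $D(G) \leq a+1$ implies $D_a(G) = D(G)$.
Hence, Corollary~\ref{cor:additive} cannot hold with $C' < 2$.

\begin{remark}
    Both corollaries remain true if the short sentence is limited to $C$ variables, while the sentences with $a$ alternations may use any number of variables and need to exclude only the graphs of the same order as $G$.
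\end{remark}

\subsection{Cyclic trees}\label{ssec:cyclic_trees}

Here we construct the structures behind Theorem~\ref{thm:main}.
They are trees in which the children of each node are arranged in a cycle, whose length is measured by a counter.

\subsubsection{Motivation}

We first recall the classical separation of the alternation levels \cite{chandra_harel}\cite{sipser}.

\begin{example}
    Consider a complete $n$-ary tree of height $m$ whose leaves have values $0$ and $1$.
    An inner node has the value $1$ if all its children have the value $0$.
    It has the value $0$ if one exceptional child has the value $1$ and the others have the value $0$.
    A short $\Pi_m$-sentence recognizes that the root has the value $1$.
    No $\Sigma_m$-sentence with fewer than $n$ quantifiers does so, because Duplicator can keep placing the exceptional child in a branch that Spoiler has not visited.
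\end{example}

This tree has many indistinguishable leaves, so a defining sentence has to count them and its rank grows with $n$.
We could fix the number of children cheaply by labelling them with the elements of a counter.
However, a defining sentence would then have to specify the label of each exceptional child, and Duplicator would lose the freedom to move it.

We avoid this conflict by labelling \emph{pairs} of siblings with their cyclic distance.
Each child then sees all its siblings numbered by the counter, which fixes their number.
Yet no child is the first one, and all positions of the exceptional child give isomorphic structures.

\subsubsection{Construction}

Fix $m \geq 2$ and a halting word $w$, and set $n = n(w)$.
Note that $n \geq 2$.
Let $\mathcal{L}_1$ be the extension of $\mathcal{L}_0$ by unary symbols $\Root$ and $P$, a binary symbol $E$, and a ternary symbol $\Sh$.
This language depends on neither $m$ nor $w$.

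\begin{definition}[Cyclic tree]
    The structure $\str{T}$ consists of the counter $\str{K}_w$ and a disjoint set of \emph{nodes}, which are the words over $\Z_n$ of length at most $m$.
    The symbol $\Root$ marks the empty word.
    The relations $E$ and $\Sh$ consist of the tuples
    \[
        (u,\, u \cdot i)
        \quad\text{and}\quad
        \big(u \cdot i,\; j,\; u \cdot ((i+j) \bmod n)\big)
        ,
    \]
    respectively, where $|u| < m$, $i \in \Z_n$, $j$ is an element of the counter, and the dot denotes concatenation.
    The \emph{height} of a node $u$ is $m - |u|$, and the nodes of height $0$ are the \emph{leaves}.
    For a set $P$ of leaves, we write $(\str{T}, P)$ for the resulting $\mathcal{L}_1$-structure.
\end{definition}

\begin{definition}[Values]
    Let $P$ be a set of leaves.
    A leaf has the value $1$ in $P$ if it belongs to $P$, and the value $0$ otherwise.
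    An inner node has the value $1$ if all its children have the value $0$.
    It has the value $0$ if one child has the value $1$ and all the others have the value $0$.
    In the remaining cases, it has no value.
\end{definition}

Assigning the values from the root downwards, we obtain sets $P_1$ and $P_0$ in which the root has the value $1$ and $0$, respectively.
We set
\[
    \str{A} = (\str{T}, P_1)
    \quad\text{and}\quad
    \str{B} = (\str{T}, P_0)
    .
\]

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sssec:proof_main}

Let $T_u$ be the set of nodes with the prefix $u$, including $u$ itself.
The \emph{rotation} at an inner node $u$ maps each node $u \cdot i \cdot z$ to $u \cdot ((i+1) \bmod n) \cdot z$ and fixes all other vertices.
It is an automorphism of $\str{T}$.
Let $\Gamma_u$ be the group generated by the rotations at the inner nodes of $T_u$.
Its elements fix $u$ and every vertex outside $T_u$.

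The following lemma is used for both the upper and the lower bound.

\begin{lemma}\label{lem:symmetry}
    If a node $u$ has the same value in $P$ and in $Q$, then some $\alpha \in \Gamma_u$ maps $P \cap T_u$ onto $Q \cap T_u$.
\end{lemma}
\begin{proof}
    We use induction on the height of $u$.
    For a leaf, take the identity.
    An inner node $u$ has either no child of the value $1$ in both sets, or exactly one in each.
    After applying a power of the rotation at $u$ to $P$, every child $v$ has the same value in both sets.
    The induction hypothesis gives an element of $\Gamma_v$ for each child $v$.
    These automorphisms move disjoint sets of vertices, so we can compose them.
\end{proof}

We continue with the upper bound.

\begin{lemma}\label{lem:upper}
    The structure $\str{A}$ is defined by a $\Pi_m$-sentence with $O(1)$ variables, of rank $\max\{m, |w|\} + O(1)$ and length $O(m^2 + |w|)$.
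    The implied constants are absolute.
\end{lemma}
\begin{proof}
    We start with $\kappa_w$ from Lemma~\ref{lem:counter}.
    In a model of $\kappa_w$, identify $N$ with $\Z_n$ and call the other vertices nodes.
    We read $E(x,y)$ as ``$x$ is a parent of $y$'' and call two, possibly equal, nodes siblings if they have a common parent.
    A node has \emph{depth} $i$ if it is reached from a root in $i$ steps along $E$.
    Having depth $i$ and having depth at most $i$ are expressed by existential formulas with two variables, of rank $i$ and length $O(i+1)$.
    We add the following conditions.
    \begin{enumerate}[label=(T\arabic*)]
        \item The relations $\Root$, $P$, and $E$ involve only nodes.
        There is exactly one root, it has no parent, and every other node has exactly one parent.
        \item Every node has depth at most $m$.
        Every node of depth at most $m-1$ has a child.
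        No node in $P$ has a child.
        \item If $\Sh(u,j,v)$, then $j \in N$ and $u, v$ are siblings.
        For each node $u$ with a parent, the pairs $(j,v)$ with $\Sh(u,j,v)$ form a bijection from $N$ onto the siblings of $u$.
        We denote it by $j \mapsto u + j$.
        \item We have $u + 0 = u$, and $u + (j+1) = (u+j) + 1$ whenever $j < n-1$.
    \end{enumerate}
    All of them are $\Pi_2$.
    In particular, (T4) is a universal sentence, where $0$, $1$, and $j+1$ are identified by $\Min$ and $S$.

    By (T1)--(T3), the nodes form a complete $n$-ary tree of height $m$, and $P$ is a set of its leaves.
    Consider the map $\sigma(u) = u+1$ on the children of one node.
    By (T4), we have $u + j = \sigma^j(u)$, so by (T3) the sequence $u, \sigma(u), \dots, \sigma^{n-1}(u)$ lists all the children without repetition.
    The same holds for the sequence starting at $\sigma(u)$, which forces $\sigma^n(u) = u$.
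    Choose one child $u$ of every inner node and give the letter $j$ to $u+j$.
    This identifies the model with some $(\str{T}, P)$.
    Conversely, every $(\str{T}, P)$ satisfies all the conditions so far.

    It remains to prescribe the values.
    Define
    \[
        \theta_0(x) = P(x)
        \quad\text{and}\quad
        \theta_{i+1}(x) = \forall y\, \big(E(x,y) \to \neg\theta_i(y)\big)
        .
    \]
    The formula $\theta_i$ is in $\Pi_i$, has rank $i$ and length $O(i+1)$, and can be written with two variables.
    We add two more conditions.
    \begin{enumerate}[label=(T\arabic*), start=5]
        \item For each $i \in \{0, \dots, m-1\}$, no two distinct siblings of depth $m-i$ both satisfy $\theta_i$.
        \item Every root satisfies $\theta_m$.
    \end{enumerate}
    For a fixed $i$, condition (T5) consists of three universal quantifiers followed by a disjunction of literals, a universal formula (the negated statement about depth), and two copies of $\neg\theta_i \in \Sigma_i$.
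    Thus, it is in $\Pi_{i+1} \subseteq \Pi_m$.
    Condition (T6) is in $\Pi_m$ as well.

    By induction on the height, a node of height $i$ that has a value satisfies $\theta_i$ if and only if its value is $1$.
    Using this, a second induction shows that (T5) holds if and only if every node has a value.
    Hence, (T5) and (T6) together say that the root has the value $1$.
    By Lemma~\ref{lem:symmetry}, all such structures $(\str{T}, P)$ are isomorphic to $\str{A}$.

    Conditions (T1)--(T6) have rank $m + O(1)$ and total length $O(m^2)$.
    Together with the bounds for $\kappa_w$, this gives the claimed estimates.
\end{proof}

For the lower bound, Duplicator uses the rotations to move the difference between the two structures one level down in each round.

\begin{lemma}\label{lem:lower}
    Let $k < n$ and let $u$ be a node of height $i$.
    Suppose that the sets of leaves $P$ and $Q$ agree outside $T_u$, and that $u$ has the value $1$ in $P$ and $0$ in $Q$.
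    Then for every tuple $\tpl{a}$ avoiding $T_u$ we have
    \[
        (\str{T}, P, \tpl{a}) \leq_i^k (\str{T}, Q, \tpl{a})
        .
    \]
\end{lemma}
\begin{proof}
    We use induction on $i$.
    For $i = 0$, the two structures differ only in the leaf $u$, which is not in $\tpl{a}$.

    Let $i > 0$ and let $\tpl{c}$ be a tuple of length at most $k$.
    Since $u$ has $n > k$ children, it has a child $v$ such that $\tpl{c}$ avoids $T_v$.
    All children of $u$ have the value $0$ in $P$, and exactly one has the value $1$ in $Q$.
    Rotate $Q$ at $u$ so that this exceptional child becomes $v$.
    Every other child of $u$ now has the value $0$ in both sets, and we apply Lemma~\ref{lem:symmetry} to each of them.
    We obtain $\alpha \in \Gamma_u$ such that $Q' = \alpha(Q)$ agrees with $P$ outside $T_v$.

    The node $v$ has the value $1$ in $Q'$ and $0$ in $P$, and the tuple $\tpl{a}\tpl{c}$ avoids $T_v$.
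    Moreover, $\alpha$ fixes $\tpl{a}$.
    Set $\tpl{d} = \alpha^{-1}(\tpl{c})$.
    By the induction hypothesis,
    \[
        (\str{T}, Q, \tpl{a}\tpl{d})
        \cong
        (\str{T}, Q', \tpl{a}\tpl{c})
        \leq_{i-1}^k
        (\str{T}, P, \tpl{a}\tpl{c})
        ,
    \]
    so $\tpl{d}$ is the answer required by Definition~\ref{def:block_game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $G = \str{A}^\bullet$ and $H = \str{B}^\bullet$.
    The structures $\str{A}$ and $\str{B}$ have the same number of vertices, at most $3n^m$, so $G$ and $H$ have the same order $O(n^{3m})$.
    The roots of $\str{A}$ and $\str{B}$ have different values.
    Hence $\str{A} \not\cong \str{B}$, and $G \not\cong H$ by Theorem~\ref{thm:encoding}(i).

    Part (i) follows from Lemma~\ref{lem:upper} and Theorem~\ref{thm:encoding}(iii).
    The constant is absolute because the language $\mathcal{L}_1$ is fixed.

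    For (ii), let $k < n/3$.
    Lemma~\ref{lem:lower} applied to the root gives $\str{A} \leq_m^{3k} \str{B}$.
    Thus, $G \leq_m^k H$ by Theorem~\ref{thm:encoding}(ii), and we conclude by Lemma~\ref{lem:game}.
\end{proof}

\subsection{Graphs of bounded degree}\label{ssec:bounded_degree}

The graphs above have large degrees.
For $a \geq 1$ this is necessary, by the following routine consequence of locality.

\begin{proposition}\label{prop:bounded_degree}
    There is a recursive function $g$ such that every finite graph $G$ of maximum degree at most $d$ satisfies $D_1(G) \leq g(D(G), d)$.
\end{proposition}
\begin{proof}
    Let $K = D(G)$.
    By Fact~\ref{fact:gaifman}, the graph $G$ is defined by a boolean combination of basic local sentences of radius $r \leq 7^K$ with at most $K$ points.
    We add the universal sentence that bounds the degrees by $d$.
    An $r$-ball then has at most $(d+1)^r$ vertices.
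    Its isomorphism type is described by a $\Sigma_2$-formula, which lists the vertices and their adjacencies and says that those at distance less than $r$ have no other neighbor.
    Being at distance more than $2r$ is a universal condition.
    Hence, each basic local sentence can be replaced by a $\Sigma_2$-sentence whose rank is recursively bounded in $K$ and $d$.
    A boolean combination of such sentences has alternation number at most $1$.
\end{proof}

\section{Definability among finite graphs}\label{sec:finite}

In this section, we show that the graphs hardest to distinguish from a finite graph may be infinite.
We use a short sentence whose finite model is unique by a counting argument.
This argument fails for an additional infinite component, which only sentences of a very large rank can detect.

\begin{theorem}\label{thm:finite_adversaries}
    For every recursive function $f$, there is a finite graph $G$ with
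    \[
        D(G) > f(\Dfin(G))
        .
    \]
\end{theorem}

\subsection{Binary tiling}\label{ssec:binary_tiling}

The infinite component is modelled on the binary tiling of the hyperbolic plane, a well-known example of local rules that cannot close up in a finite way \cite{penrose}.
Let $\mathcal{L}_2$ be the extension of $\mathcal{L}_0$ by three binary symbols, which we treat as the graphs of partial functions $c_0$, $c_1$, and $s$.
We call $c_0(u)$ and $c_1(u)$ the \emph{children} of $u$.

\begin{definition}[Binary tiling]
    The structure $\str{Y}$ has the vertex set $\Z \times \Z$ and the functions
    \[
        c_0(\ell, i) = (\ell+1, 2i),
        \qquad
        c_1(\ell, i) = (\ell+1, 2i+1),
        \qquad
        s(\ell, i) = (\ell, i+1)
        .
    \]
    The relations of $\mathcal{L}_0$ are empty.
    The number $\ell$ is the \emph{level} of $(\ell, i)$.

    Let $w$ be a halting word and $n = n(w)$.
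    To obtain $\str{E}_w$, take the substructure of $\str{Y}$ induced by the vertices $(\ell, i)$ with $0 \leq \ell < n$ and $0 \leq i < 2^\ell$.
    Then place the counter $\str{K}_w$ on it, identifying the element $\ell$ with $(\ell, 0)$.
\end{definition}

Thus, $\str{E}_w$ is a complete binary tree with a path along each level and a counter on its leftmost branch.

\subsection{Proof of Theorem~\ref{thm:finite_adversaries}}\label{ssec:proof_finite}

We first describe $\str{E}_w$ among finite structures.

\begin{lemma}\label{lem:finite_definition}
    There is a sentence of rank $|w| + O(1)$ whose only finite model, up to isomorphism, is $\str{E}_w$.
\end{lemma}
\begin{proof}
    We take $\kappa_w$ together with the following conditions.
    Using $\Min$, $\Max$, and $S$, they can be written independently of $w$.
    \begin{enumerate}[label=(B\arabic*)]
        \item The relations $c_0$ and $c_1$ are partial injections with a common domain and disjoint ranges.
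        The least element $o$ of $N$ is the only vertex outside both ranges.
        \item If $S(u,v)$, then $c_0(u) = v$.
        The greatest element of $N$ has no children.
        \item The relation $s$ is a partial function that is undefined at $o$.
        If $s(u)$ is defined, then $u$ has children if and only if $s(u)$ does.
        \item Let $u$ have children.
        Then $s(c_0(u)) = c_1(u)$.
        Moreover, $s(c_1(u))$ is defined if and only if $s(u)$ is, and in that case it equals $c_0(s(u))$.
    \end{enumerate}
    The structure $\str{E}_w$ satisfies all of them.

    Consider any model.
    For a vertex $u$ and $d \geq 0$, there are $2^d$ ways to apply $d$ functions from $\{c_0, c_1\}$ to $u$.
    By (B1), the results that are defined are pairwise distinct.
    Call $u$ \emph{$d$-full} if all of them are defined and \emph{$d$-empty} if none is.
    We claim that every vertex is $d$-full or $d$-empty, and that $u$ and $s(u)$ are of the same kind whenever $s(u)$ is defined.

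    For $d = 0$, every vertex is full.
    Assume the claim for $d$.
    If $u$ has no children, it is $(d+1)$-empty, and so is $s(u)$, if defined, by (B3).
    If $u$ has children, they are of the same kind for $d$ by (B4) and the induction hypothesis.
    Hence, $u$ is of this kind for $d+1$.
    If moreover $s(u)$ is defined, then its child $c_0(s(u)) = s(c_1(u))$ is again of the same kind for $d$.
    So $u$ and $s(u)$ are of the same kind for $d+1$, which proves the claim.

    Now suppose that the model is finite.
    Every vertex except $o$ has a unique parent.
    A vertex on a cycle of the parent map would not be $d$-empty for any $d$.
    It would be $d$-full for all $d$, giving at least $2^d$ vertices for all $d$, which is impossible.
    Therefore, the children form a tree rooted at $o$ that contains all vertices.
    By (B2) and the claim, $o$ is $(n-1)$-full and $n$-empty.
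    So the tree is the complete binary tree with $n$ levels, and $N$ is its leftmost branch.
    Finally, (B3) and (B4) determine $s$ level by level.
\end{proof}

Next, we show that adding $\str{Y}$ as a new component is hard to notice.
We write $\sqcup$ for the disjoint union.

\begin{lemma}\label{lem:infinite_twin}
    Let $q \geq 1$, $r = 7^q$, and $h = (q+1)(2r+1)$.
    If $n(w) > h + 2r$, then
    \[
        \str{E}_w \equiv_q \str{E}_w \sqcup \str{Y}
        .
    \]
\end{lemma}
\begin{proof}
    Let $y$ be a vertex of $\str{Y}$.
    We first find $q$ vertices of $\str{E}_w$ whose $r$-balls are pairwise disjoint and isomorphic to the $r$-ball of $y$.

    Adding a constant to all levels is an automorphism of $\str{Y}$, so we may assume that $y$ has level $h+r$.
    Let $\str{Y}'$ be the substructure of $\str{Y}$ induced by the levels at least $h$.
    A vertex of level $h+r$ has the same $r$-ball in $\str{Y}$ and in $\str{Y}'$, and this ball lies within the levels $h, \dots, h+2r$.
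    For a vertex of $\str{Y}'$, set
    \[
        \pi(\ell, i) = \lfloor i / 2^{\ell-h} \rfloor
        .
    \]
    The values of $\pi$ on adjacent vertices differ by at most $1$.
    For $z \in \Z$, the map $(\ell, i) \mapsto (\ell, i + z2^{\ell-h})$ is an automorphism of $\str{Y}'$ that increases $\pi$ by $z$.
    Thus, for each $j \in [q]$ there is a vertex $y_j$ of level $h+r$ with $\pi(y_j) = j(2r+1)$ whose $r$-ball in $\str{Y}$ is isomorphic to that of $y$.

    On the $r$-ball of $y_j$, the function $\pi$ takes values between $j(2r+1) - r$ and $j(2r+1) + r$.
    These intervals are pairwise disjoint and contained in $\{1, \dots, 2^h - 1\}$.
    As $h + 2r < n(w)$, the balls lie in $V(\str{E}_w)$ and avoid the counter.
    Hence, they are also the $r$-balls of the vertices $y_j$ in $\str{E}_w$.
    Since they are disjoint, the vertices $y_j$ are pairwise at distance more than $2r$ in $\str{E}_w$.

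    Now consider a basic local sentence of radius at most $r$ with at most $q$ points.
    Vertices of $\str{E}_w$ witness it in $\str{E}_w$ if and only if they witness it in $\str{E}_w \sqcup \str{Y}$.
    If it holds in $\str{E}_w \sqcup \str{Y}$ and one of its witnesses $y$ lies in $\str{Y}$, then the vertices $y_j$ witness it in $\str{E}_w$.
    So the two structures agree on all such sentences, and Fact~\ref{fact:gaifman} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite_adversaries}]
    We may assume that $f$ is non-decreasing.
    For a halting word $w$, let $G_w = (\str{E}_w)^\bullet$ and $H_w = (\str{E}_w \sqcup \str{Y})^\bullet$.
    A structure is finite if and only if its graph is.
    Hence, Lemma~\ref{lem:finite_definition} and Theorem~\ref{thm:encoding}(iii) give an absolute constant $c$ with $\Dfin(G_w) \leq |w| + c$.

    For a positive integer $t$, set $K = f(t+c)$, $k = b(K) + 1$, and $q = 3k(k+1)$.
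    The lower bound on $n(w)$ required in Lemma~\ref{lem:infinite_twin} is a recursive function of $t$.
    By Lemma~\ref{lem:long_computations}, we can choose $t$ and a halting word $w$ with $|w| \leq t$ that meets it.
    Then \eqref{eq:equivalence_to_blocks} and Theorem~\ref{thm:encoding}(ii) yield $G_w \leq_{k+1}^k H_w$.

    By Lemma~\ref{lem:normal_form}, every sentence of rank at most $K$ is equivalent to one with at most $k$ quantifiers, and any such sentence is in $\Sigma_{k+1}$.
    If it holds in $G_w$, then by Lemma~\ref{lem:game} it holds in the infinite graph $H_w$.
    Therefore, $D(G_w) > K \geq f(\Dfin(G_w))$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

We have shown that no two of the parameters
\[
    D_0 \geq D_1 \geq D_2 \geq \dots \geq D \geq \Dfin
\]
are recursively linked.
We end with three questions that our constructions leave open.

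Theorem~\ref{thm:main} gives graphs with short $\Pi_m$-definitions and only very long $\Sigma_m$-definitions.
The opposite direction does not follow by negation, as the negation of a defining sentence defines no graph.

\begin{question}
    Let $m \geq 3$.
    Is the least rank of a $\Pi_m$-sentence defining a finite graph recursively bounded in terms of the least rank of a $\Sigma_m$-sentence defining it?
\end{question}

We have made no attempt to optimize the constants.

\begin{question}
    Does Corollary~\ref{cor:additive} hold with $C' = 2$?
\end{question}

By Proposition~\ref{prop:bounded_degree}, one alternation suffices for graphs of bounded degree, up to a recursive loss.
It would be interesting to know which sparse classes behave in the same way.

\begin{question}
    Does Corollary~\ref{cor:every_level} hold for planar graphs $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bkv}
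C.~Berkholz, A.~Krebs, and O.~Verbitsky.
Bounds for the quantifier depth in finite-variable logics: alternation hierarchy.
\emph{ACM Transactions on Computational Logic} 16 (2015). arXiv:1212.2747.

\bibitem{chandra_harel}
A.~Chandra and D.~Harel.
Structure and complexity of relational queries.
\emph{Journal of Computer and System Sciences} 25 (1982), 99--128.

\bibitem{ehrenfeucht}
A.~Ehrenfeucht.
An application of games to the completeness problem for formalized theories.
\emph{Fundamenta Mathematicae} 49 (1961), 129--141.

\bibitem{gaifman}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, North-Holland, 1982, 105--135.

\bibitem{hhn}
D.~Hartman, T.~Hons, and J.~Ne\v{s}et\v{r}il.
Gadget construction and structural convergence.
arXiv preprint, 2022.

\bibitem{hell_nesetril}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\emph{Graphs and Homomorphisms}.
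Oxford University Press, 2004.

\bibitem{kpsv}
J.~H.~Kim, O.~Pikhurko, J.~Spencer, and O.~Verbitsky.
How complex are random graphs in first order logic?
\emph{Random Structures \& Algorithms} 26 (2005), 119--145.

\bibitem{penrose}
R.~Penrose.
Pentaplexity: a class of non-periodic tilings of the plane.
\emph{The Mathematical Intelligencer} 2 (1979), 32--37.

\bibitem{psv}
O.~Pikhurko, J.~Spencer, and O.~Verbitsky.
Succinct definitions in the first order theory of graphs.
\emph{Annals of Pure and Applied Logic} 139 (2006), 74--109. arXiv:math/0401307.

\bibitem{psv_no_alternation}
O.~Pikhurko, J.~Spencer, and O.~Verbitsky.
Definitions with no quantifier alternation.
arXiv:math/0405326, 2004.

\bibitem{pvv}
O.~Pikhurko, H.~Veith, and O.~Verbitsky.
The first order definability of graphs: upper bounds for quantifier depth.
\emph{Discrete Applied Mathematics} 154 (2006), 2511--2529. arXiv:math/0311041.

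\bibitem{survey}
O.~Pikhurko and O.~Verbitsky.
Logical complexity of graphs: a survey.
In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemporary Mathematics 558, American Mathematical Society, 2011. arXiv:1003.4865.

\bibitem{sipser}
M.~Sipser.
Borel sets and circuit complexity.
In \emph{Proceedings of the 15th Annual ACM Symposium on Theory of Computing}, 1983, 61--69.

\bibitem{trakhtenbrot}
B.~A.~Trakhtenbrot.
The impossibility of an algorithm for the decidability problem on finite classes.
\emph{Doklady Akademii Nauk SSSR} 70 (1950), 569--572.

\end{thebibliography}

\end{document}
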